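\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\lcm}{lcm}

\title{A short proof of the analogue of the\\
Erd\H{o}s--Ginzburg--Ziv Theorem over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite multiset of integers with sum $0$ is called a \emph{zero-sum
sequence}. Berger proved that if $\lcm(2,\ldots,\max(2,2k-1))$ divides $t$,
then among any $t+k^2-k$ or more integers from $[-k,k]$ with sum $0$ one can
find exactly $t$ with sum $0$. This had been conjectured by Augspurger, Minter,
Shoukry, Sissokho and Voss, who showed that neither the divisibility condition
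nor the length can be relaxed. We give a short, self-contained proof of these
statements for all $k$. The subsequence is found by solving one congruence, and
no computer check is needed.
\end{abstract}

\section{Introduction}

By the theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ}, from any $2n-1$
residues modulo $n$ one can select $n$ that add up to $0$. A counterpart for
bounded sequences of integers was conjectured by Augspurger, Minter, Shoukry,
Sissokho and Voss \cite{AMSSV} and established by Berger \cite{Berger}. The
purpose of this note is to give a simpler proof of it.

Our notation is that of \cite{Berger}, and $k$ and $t$ are always positive
integers. A \emph{sequence} $S$ is a finite multiset. It has length $|S|$ and
sum $\sigma(S)$, and it contains $v_a(S)$ copies of $a$. A \emph{subsequence}
is a submultiset. We write $S\cdot T$ for concatenation, and $a^{[j]}$ or
$S^{[j]}$ for $j$-fold repetition. The sequence $S$ is \emph{zero-sum} if
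$\sigma(S)=0$, \emph{$k$-bounded} if its terms are integers in $[-k,k]$, and
\emph{$t$-avoiding} if none of its zero-sum subsequences has length $t$.

For a subset $G_0$ of an abelian group, the \emph{modified
Erd\H{o}s--Ginzburg--Ziv constant} $s'_t(G_0)$ is the least $\ell$ such that no
zero-sum sequence over $G_0$ of length at least $\ell$ is $t$-avoiding. It is
$\infty$ if there is no such $\ell$. Put
\[
L_k=\lcm(2,\ldots,\max(2,2k-1)).
\]
The first results for $G_0=[-k,k]$ were the following.

\begin{theorem}[Augspurger, Minter, Shoukry, Sissokho, Voss \cite{AMSSV}]
\label{earlier}
If $L_k\nmid t$, then $s'_t([-k,k])=\infty$. If $L_k\mid t$, then
\[
t+k^2-k\le s'_t([-k,k])\le t+(2k-2)(2k-3),
\]
and the lower bound is attained for $k\le 3$.
\end{theorem}

Berger showed that the lower bound is attained for $k\ge4$ as well, which
determines the constant.

\begin{theorem}[Berger \cite{Berger}]\label{main}
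For all positive integers $k$ and $t$,
\[
s'_t([-k,k])=
\begin{cases}
t+k^2-k & \text{if } L_k\mid t,\\
\infty & \text{otherwise.}
\end{cases}
\]
\end{theorem}

The only earlier proof we know of is the one formed by \cite{AMSSV} and
\cite{Berger} together. It needs all of Theorem~\ref{earlier}, whose upper
bound rests on Lambert's bound for minimal zero-sum sequences \cite{Lambert}
and whose case $k=3$ is a long case analysis. It then uses Nair's estimate for
least common multiples \cite{Nair}, a procedure that enlarges the sequence and
repeatedly replaces parts of it, a separate count for $k=4$, and an exhaustive
search for $4\le k\le6$. The proof below uses none of these and assumes no
outside result.

\subsection{Organization of Proof}

For the upper bound we take a shortest counterexample $S$, of length $t+n$, and
construct a zero-sum subsequence of length $n$. We choose frequent terms
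$\alpha>0$ and $-\beta<0$. Exchanging one for the other changes a sum by
$\alpha+\beta$, so we first solve the problem modulo $\alpha+\beta$. This takes
a subsequence $U$ of fewer than $\alpha+\beta$ other terms. Two linear
equations then dictate how many copies of $\alpha$ and $-\beta$ must be added
to $U$, and all that remains is to see that both numbers lie between $0$ and
$k^2-k$. The lower bounds are proved in Section~\ref{extremal}.

Several ideas are borrowed. Seeking length $n$ with the help of two frequent
terms is Berger's idea, and his replacement procedure also ends with fewer than
$\alpha+\beta$ other terms. Fact~\ref{davenport} is used in both \cite{AMSSV}
and \cite{Berger}. Eliminating two variables, solving the resulting congruence
and checking nonnegativity afterwards is an instance of Gomory's group
relaxation in integer programming \cite{Gomory}. The examples in
Section~\ref{extremal} come from \cite{AMSSV}.

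\section{Proof of Theorem \ref{main}}\label{proof}

Assume for now that $L_k\mid t$. Our first task is to find the two frequent
terms.

\begin{lemma}\label{frequent}
Let $k\ge2$, and let $S$ be a $k$-bounded zero-sum sequence with more than $t$
nonzero terms. Then $v_\alpha(S)\ge k^2-k$ and $v_{-\beta}(S)\ge k^2-k$ for
some $\alpha,\beta\in[1,k]$.
\end{lemma}

\begin{proof}
We first note that
\[
t\ge \frac{k(k+3)}{2}\,(k^2-k-1).
\]
For $k=2$ this says $t\ge5$, and $L_2=6$. For $k\ge3$, the numbers $2k-1$,
$2k-3$, $2k-5$ and the power of $2$ in $[k,2k-1]$ are pairwise coprime divisors
of $t$. Hence $t\ge k(2k-3)(2k-1)(2k-5)$, and we have $2k-3\ge(k+3)/2$ and
$(2k-1)(2k-5)\ge k^2-k-1$.

Now let $\alpha$ be a most frequent positive term of $S$. The number of
negative terms is at most the sum of the positive terms, so
\[
t<\sum_{a=1}^k(1+a)\,v_a(S)\le\frac{k(k+3)}{2}\,v_\alpha(S).
\]
Thus $v_\alpha(S)>k^2-k-1$. Reversing all signs gives $\beta$.
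\end{proof}

Suppose that some $k$-bounded zero-sum sequence of length at least $t+k^2-k$ is
$t$-avoiding. Let $S$ be a shortest one, and put $n=|S|-t$. Then $S$ has more
than $t$ nonzero terms, since otherwise these terms and some of the zeros of
$S$ would form a zero-sum subsequence of length $t$. If $k=1$, it follows that
$S$ contains $1^{[t/2]}\cdot(-1)^{[t/2]}$, which is impossible. So $k\ge2$.

Fix $\alpha$ and $\beta$ as in Lemma~\ref{frequent}, and put $m=\alpha+\beta$.
Since $k^2-k\ge k$, we can delete $\alpha^{[\beta]}\cdot(-\beta)^{[\alpha]}$
from $S$. This leaves a $t$-avoiding zero-sum sequence of length $t+n-m$, so by
the minimality of $S$,
\begin{equation}\label{range}
k^2-k\le n\le k^2-k+m-1.
\end{equation}

The congruence will be solved with the following standard fact.

\begin{fact}\label{davenport}
Every sequence of $m$ integers has a nonempty subsequence whose sum is
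divisible by $m$.
\end{fact}

Indeed, if the terms are listed in any order, two of the $m+1$ initial sums
agree modulo $m$.

Give each term $x$ the \emph{weight} $x+\beta$, so that a sequence $V$ has
total weight $w(V)=\sigma(V)+\beta|V|$. We have $m\mid\beta t$, because either
$m\le 2k-1$ and $m\mid t$, or $\alpha=\beta=k$ and $t$ is even. Hence
$w(S)=\beta(t+n)\equiv\beta n\pmod m$.

Delete from $S$ nonempty subsequences of weight divisible by $m$ for as long as
possible, and call the remainder $U$. Then
\[
w(U)\equiv\beta n\pmod m,\qquad |U|\le m-1,\qquad
v_\alpha(U)=v_{-\beta}(U)=0.
\]
The second statement follows from Fact~\ref{davenport}, and the third holds
because $\alpha$ and $-\beta$ have weights $m$ and $0$. The integers
\[
p=\frac{\beta n-w(U)}{m},\qquad q=n-|U|-p
\]
are the unique solution of the equations
\begin{equation}\label{system}
|U|+p+q=n,\qquad \sigma(U)+p\alpha-q\beta=0.
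\end{equation}

\begin{proposition}\label{bounds}
Both $p$ and $q$ lie in $[0,k^2-k]$.
\end{proposition}

\begin{proof}
Negating every term and interchanging $\alpha$ and $\beta$ turns the weight
$x+\beta$ into $\alpha-x=m-(x+\beta)$. It therefore permits exactly the same
deletions, and by \eqref{system} it interchanges $p$ and $q$. So it is enough
to treat $p$.

Suppose that $p<0$. Then $w(U)\ge\beta n+m$, so $U$ is nonempty. If $h$ is its
largest term, then
\begin{equation}\label{squeeze}
\beta n+m\le w(U)\le(m-1)(h+\beta).
\end{equation}
Subtracting $m-1$, and using that $\alpha$ and $h$ are distinct and at most
$k$, we get
\begin{equation}\label{key}
\beta(k^2-k)\le\beta n<(\alpha+\beta-1)(h+\beta-1)\le(k+\beta-1)(k+\beta-2).
\end{equation}
The last expression minus the first equals
\[
(\beta-1)\bigl(\beta-(k-1)(k-2)\bigr).
\]
As $1\le\beta\le k$, this is positive only if $\beta=k=2$ or $\beta=k=3$. In
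these two cases the ends of \eqref{key} are $4,6$ and $18,20$ respectively,
which forces $n=k^2-k$ and $\{\alpha,h\}=\{k-1,k\}$. If $\alpha=k$, then $m=2k$
divides $\beta n$ and hence $w(U)$, so $U$ could have been deleted. If
$\alpha=k-1$, then \eqref{squeeze} and the congruence for $w(U)$ give
$w(U)=7$ or $23$ respectively. The weights in $U$ must then be $4,3$ or
$6,6,6,5$, and the term of weight $m$ could have been deleted. Hence $p\ge0$,
and by symmetry $q\ge0$.

By \eqref{system}, the sequence
\[
T=U\cdot\alpha^{[p]}\cdot(-\beta)^{[q]}
\]
is now a $k$-bounded zero-sum sequence of length $n$. Suppose that $p>k^2-k$.
By \eqref{range}, the number of terms of $T$ other than $\alpha$ is at most
\[
m-2\le\alpha+(k-2)\le\alpha(k-1).
\]
Each of them is at least $-k$, so $\sigma(T)\ge p\alpha-\alpha k(k-1)>0$, a
contradiction.
\end{proof}

\subsection{Conclusion of Proof}

\begin{proof}[Proof of Theorem \ref{main}]
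The subsequence $U$ of $S$ contains neither $\alpha$ nor $-\beta$, so
Lemma~\ref{frequent} and Proposition~\ref{bounds} show that $T$ is a
subsequence of $S$. Its complement in $S$ is zero-sum and has length $t$,
contrary to the choice of $S$. Hence $s'_t([-k,k])\le t+k^2-k$ whenever
$L_k\mid t$. The matching lower bound and the case $L_k\nmid t$ are given by
Proposition~\ref{examples} below.
\end{proof}

\section{Extremal Cases and Further Work}\label{extremal}

We include the constructions of \cite{AMSSV}, with proofs, so that the argument
is complete.

\begin{proposition}\label{examples}
If $L_k\nmid t$, then $k$-bounded, $t$-avoiding zero-sum sequences can be
arbitrarily long. If $L_k\mid t$, then there is one of length $t+k^2-k-1$.
\end{proposition}

\begin{proof}
If $L_k\nmid t$, some prime power $d\le\max(2,2k-1)$ does not divide $t$. Write
$d=a+b$ with $a,b\in[1,k]$ coprime: take $1$ and $1$ if $d=2$, take $(d\pm1)/2$
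if $d$ is odd, and take $d/2\pm1$ if $4\mid d$. The zero-sum sequences over
$\{a,-b\}$ are exactly the sequences $a^{[jb]}\cdot(-b)^{[ja]}$ with $j\ge0$.
Their lengths are the multiples of $d$, so all of them are $t$-avoiding.

If $L_k\mid t$, then $r=t/(k+1)$ is a positive integer, and
\[
E=\bigl(k\cdot(-1)^{[k]}\bigr)^{[r-1]}\cdot
  \bigl((k-1)\cdot(-1)^{[k-1]}\bigr)^{[k]}
\]
is a zero-sum sequence of length $t+k^2-k-1$. A zero-sum subsequence with $i$
copies of $k$ and $j$ copies of $k-1$ has length $i(k+1)+jk$. If this equals
$t$, then $k+1$ divides $j$. Since $j\le k$, we get $j=0$ and $i=r$. But $E$
has only $r-1$ copies of $k$, so $E$ is $t$-avoiding.
\end{proof}

The sequence $E$ also shows where the threshold enters Section~\ref{proof}.
For $k\ge2$, $\alpha=k$ and $\beta=1$, the deletions reduce $E$ to
$U=(k-1)^{[k]}$, and $n=k^2-k-1$ gives $p=-1$.

Berger \cite{Berger} went on to ask for the modified constants of finite
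groups, and the cyclic case was settled by Berger and Wang \cite{BW}. Over
$\Z$, the reduction to the equations \eqref{system} does not use the symmetry
of the interval, so it may be useful for the following question.

\begin{problem}
Determine $s'_t([-k_1,k_2])$ for distinct positive integers $k_1$ and $k_2$.
\end{problem}

\begin{thebibliography}{9}

\bibitem{AMSSV}
C.~Augspurger, M.~Minter, K.~Shoukry, P.~Sissokho and K.~Voss,
Avoiding zero-sum sequences of prescribed length over the integers,
\emph{Integers} 17 (2017), \#A18; arXiv:1603.03978.

\bibitem{Berger}
A.~Berger,
An analogue of the Erd\H{o}s--Ginzburg--Ziv theorem over $\Z$,
\emph{Discrete Math.} 342 (2019); arXiv:1608.04125.

\bibitem{BW}
A.~Berger and D.~Wang,
Modified Erd\H{o}s--Ginzburg--Ziv constants for $\Z/n\Z$ and $(\Z/n\Z)^2$,
arXiv:1808.08486.

\bibitem{EGZ}
P.~Erd\H{o}s, A.~Ginzburg and A.~Ziv,
Theorem in the additive number theory,
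\emph{Bull. Res. Council Israel} 10F (1961), 41--43.

\bibitem{Gomory}
R.~E.~Gomory,
On the relation between integer and noninteger solutions to linear programs,
\emph{Proc. Nat. Acad. Sci. U.S.A.} 53 (1965), 260--265.

\bibitem{Lambert}
J.-L.~Lambert,
Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une
\'equation diophantienne lin\'eaire,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 305 (1987), 39--40.

\bibitem{Nair}
M.~Nair,
On Chebyshev-type inequalities for primes,
\emph{Amer. Math. Monthly} 89 (1982), 126--129.

\end{thebibliography}

\end{document}
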